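\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\noindent
{\Large\bf Sharp $L^p$ criteria for the conservativeness of diffusions generated by perturbed divergence forms}

\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small{\bf Abstract.} We consider diffusions on $\R^d$, $d\ge2$, and reflected diffusions on cones, with generator
$$
Lf=\frac12\sum_{i,j=1}^d\partial_j(a_{ij}\partial_if)+\sum_{i=1}^dB_i\,\partial_if,
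$$
where $(a_{ij})$ is measurable and possibly non-symmetric, and $B$ is divergence free. The conservativeness criterion of Takeda and Trutnau lets the radial drift exceed the rate $|x|\log|x|$ by a singular part that is small in $L^1$. On $\R^d$ we determine, for every $1\le p\le\infty$, how large this part may be in $L^p$ of large spheres. For $p=1$ and $d\ge3$ the known condition is optimal. In all other cases the answer is an exact integral test, whose form changes at $p=(d-1)/2$. At this exponent the borderline for the $p$-th power of the norm is $\gamma_d\log\log\log r$, with an explicit optimal constant $\gamma_d$. Whenever the test fails, Brownian motion with a suitable smooth drift of the prescribed size explodes.}

\section{Introduction}
For divergence form operators with measurable coefficients, Lyapunov functions are usually not available, and conservativeness is proved by energy and volume estimates \cite{Gr,Ta,Stu}. Takeda and Trutnau \cite{TT} extended this approach to
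$$
Lf=\frac12\sum_{i,j=1}^d\partial_j(a_{ij}\partial_if)+\langle B,\nabla f\rangle,\qquad \mathrm{div}\,B=0 .
$$
Let $\widetilde A$ and $\check A$ be the symmetric and anti-symmetric parts of $A=(a_{ij})$, and put
$$
W_A(x):=\frac{\langle\widetilde Ax,x\rangle+\langle\widetilde A^{-1}\check Ax,\check Ax\rangle}{|x|^4},\qquad
W_B(x):=\frac{\langle B,x\rangle^+}{|x|^2}.
$$
On $\R^d$, after $\check A$ has been moved into the drift, the criterion of \cite[Section 5(a)]{TT} reads as follows. The diffusion is conservative if, outside some ball $\{|x|\le r_0\}$,
\begin{equation}\label{old}
W_A\le M\log|x|,\qquad W_B\le M\log|x|+w,\qquad \int_{r_0<|x|<r}w\,dx=o(\log r).
\end{equation}
The last requirement is condition (S1) of \cite{TT}. It says that the flux of the singular part of the drift through large spheres tends to zero on average.

Other criteria treat non-sectorial or semi-Dirichlet forms and general reference measures \cite{St,OU,GT}, or avoid the derivatives of $\check A$ \cite{Lee}. Their explicit growth conditions involve pointwise bounds on the coefficients near infinity. In \cite[Proposition 3.29]{LST} the drift may have a singular part and no divergence condition is needed, but this part must be globally $q$-integrable for some $q>d/2$.

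In this article we find the exact admissible size of $w$ in every $L^p$. Let $S_r$ be the sphere of radius $r$ in the state space $E$. Let $1\le p\le\infty$, with $p>1$ if $d\ge3$, and let $\lambda:[1,\infty)\to[1,\infty)$ be non-decreasing. Define
$$
h_p(r):=\begin{cases}
\lambda(r)^{1-\frac{d-1}{2p}}, & p>\frac{d-1}2,\\[1mm]
\Big(\gamma_d\log^+\dfrac{\lambda(r)}{\log r}\Big)^{1/p}, & p=\frac{d-1}2,\\[3mm]
r^{-1}\big(r\lambda(r)\big)^{\frac{(d-1)(p-1)}{(d-3)p}}, & p<\frac{d-1}2,
\end{cases}
$$
where
$$
\gamma_d:=\frac{\omega}{2}\left(\frac{(d-1)(d-3)}{2}\right)^{\frac{d-1}{2}}
$$
and $\omega$ is the area of the unit sphere of $\R^{d-1}$. The last two cases occur only for $d\ge4$. We consider the following condition.
\begin{itemize}
\item[{\bf (W)}] There are constants $M,r_0\ge1$ and a measurable $w\ge0$ such that
\begin{equation}\label{split}
W_A+W_B\le M\log|x|+w\quad\mbox{a.e. on }\{|x|>r_0\},
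\end{equation}
and $\|w\|_{L^p(S_r)}\le h_p(r)$ for a.e. $r>r_0$. If $p=\frac{d-1}2$, we also require that $E=\R^d$ and that, as in (\ref{old}), $W_A\le M\log|x|$ a.e. on $\{|x|>r_0\}$.
\end{itemize}
The standing assumptions {\bf (H1)}--{\bf (H3)} are stated in Section \ref{two}. They include $\widetilde A\ge\mathrm{id}$, but no global sector condition.

\begin{thm}\label{main}
(i) If
\begin{equation}\label{test}
\int_1^\infty\frac{dr}{r\lambda(r)}=\infty,
\end{equation}
then every diffusion satisfying {\bf (H1)}--{\bf (H3)} and {\bf (W)} is conservative.

(ii) If (\ref{test}) fails, there is a smooth divergence free $B$ on $\R^d$ such that {\bf (W)} holds with $A=\mathrm{id}$ and the diffusion generated by $\frac12\Delta+\langle B,\nabla\rangle$ is not conservative.
\end{thm}

In the one remaining case, the condition of \cite{TT} cannot be relaxed.

\begin{prop}\label{pone}
(i) Assume {\bf (H1)}--{\bf (H3)} and (\ref{split}). The diffusion is conservative if
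$$
\liminf_{r\to\infty}\frac1{\log r}\int_{r_0<|x|<r}w\,dx=0 .
$$
(ii) Let $d\ge3$ and $c>0$. There is a smooth divergence free $B$ on $\R^d$ with $\|W_B\|_{L^1(S_r)}\le c/r$ for large $r$, such that the diffusion generated by $\frac12\Delta+\langle B,\nabla\rangle$ is not conservative.
\end{prop}

The case $p=\infty$ of Theorem \ref{main} is a test of the familiar Osgood type; our interest is in finite $p$. In the plane, for example, the singular flux $r\|w\|_{L^1(S_r)}$ may be of order $r\sqrt{\log r}$, whereas (\ref{old}) asks for $o(1)$ on average. For $p=\frac{d-1}2>1$ the bound
$$
\int_{S_r}w^p\,d\sigma\le\gamma\log\log\log r\qquad(r\mbox{ large})
$$
guarantees conservativeness if and only if $\gamma\le\gamma_d$.

We now outline the method and the contents. Section \ref{two} fixes the framework. In Section \ref{three} we observe that explosion forces a co-resolvent density of finite mass to carry a fixed flux through every large sphere. Its energy is controlled by a truncation estimate as in \cite{BG}. In Section \ref{four} we compare flux, energy and mass on single spheres. The idea of gaining one dimension by working on spheres comes from local regularity theory \cite{Kon,BS,AD}, where the exponent $(d-1)/2$ also appears. At this exponent Sobolev's inequality is not sufficient for our purpose. We replace it by Proposition \ref{ineq}, which we combine with a logarithmic energy estimate in the spirit of \cite{Mo}. Section \ref{five} contains the exploding examples. They are thin jets along a half-line; drifts concentrated near a line are used against local boundedness in \cite{AD}.

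\section{Framework}\label{two}
Let $d\ge2$ and $n:=d-1$. The state space $E$ is either $\R^d$, or a closed cone with vertex $0$ whose intersection with the unit sphere is the closure of a Lipschitz domain. Wedges and half-spaces are included. We write $S_r:=\{x\in E:|x|=r\}$, $\sigma$ for surface measure, and $p'$ for the conjugate exponent of $p$. Let $D$ be the set of restrictions to $E$ of functions in $C_0^1(\R^d)$, and let $D_R$ consist of those supported in $\{|x|<R\}$. For $u,v\in D$ put
$$
\cE(u,v):=\frac12\sum_{i,j=1}^d\int_Ea_{ij}\,\partial_iu\,\partial_jv\,dx-\int_E\langle B,\nabla u\rangle v\,dx,
$$
and $\cE_1(u,v):=\cE(u,v)+\int_Euv\,dx$. We assume:
\begin{itemize}
\item[{\bf (H1)}] $\widetilde A$ is locally integrable, $\check A$ is locally bounded, and $\widetilde A\ge\mathrm{id}$ a.e.
\item[{\bf (H2)}] $B$ is locally integrable and $\int_E\langle B,\nabla u\rangle dx=0$ for all $u\in D$.
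\item[{\bf (H3)}] For every $R$ there is a constant $C_R$ such that
$$
\Big|\int_E\langle B,\nabla u\rangle v\,dx\Big|\le C_R\,\cE_1(u,u)^{1/2}\cE_1(v,v)^{1/2},\qquad u,v\in D_R .
$$
\end{itemize}
Condition {\bf (H3)} holds, for instance, if $B$ is locally bounded. A bound $\widetilde A\ge\delta\,\mathrm{id}$ is reduced to {\bf (H1)} by a constant time change.

As in \cite[Section 2]{TT}, the closure $(\cE,\cF_R)$ of $(\cE,D_R)$ is a regular non-symmetric Dirichlet form in the sense of \cite{MR}. Its resolvent $G_1^R$ and co-resolvent $\widehat G_1^R$ are sub-Markovian. On non-negative functions they increase with $R$, to limits $G_1$ and $\widehat G_1$. We call the diffusion {\it conservative} if $G_11=1$ a.e. Under the global sector conditions of \cite{TT}, $G_1$ is the resolvent of the form studied there. For $A=\mathrm{id}$ and smooth $B$ on $\R^d$, it is the resolvent of the solution of $dX_t=B(X_t)dt+dW_t$ up to its explosion time.

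\begin{rem}
Let $E=\R^d$ and $\partial_j\check a_{ij}\in L^1_{loc}$. Replacing $(A,B)$ by $(\widetilde A,\beta)$, where $\beta_i=B_i+\frac12\sum_j\partial_j\check a_{ij}$, does not change $\cE$. Our criteria may be applied to either pair, and (\ref{old}) refers to the second. On a cone we keep $\check A$ in the matrix. Its effect, including the oblique reflection, is then measured by $W_A$, and no condition on boundary local times such as (S3) of \cite{TT} is needed.
\end{rem}

\section{Flux estimates and a critical inequality}\label{three}
{\bf (a) Flux estimates}

\medskip\noindent
Assume (\ref{split}), and suppose that the diffusion is not conservative. Choose $f$ with compact support such that $0\le f\le1$, $\int f\,dx\le1$ and
$$
\Phi:=\int_Ef\,(1-G_11)\,dx>0 .
$$
Then $v_\infty:=\widehat G_1f$ satisfies $\int v_\infty dx=\int f\,dx-\Phi$. Fix $s_0\ge1$ with $e^{s_0}\ge r_0$ and $\mathrm{supp}\,f\subset\{|x|<e^{s_0}\}$. For $N\ge1$ let
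$$
\eps=\eps_N:=\frac1N+\frac1N\int_{|x|<e^N}v_\infty\log^+|x|\,dx .
$$
Since $v_\infty$ is integrable,
\begin{equation}\label{sum}
\lim_{N\to\infty}\eps_N=0\qquad\mbox{and}\qquad\sum_{j\ge1}\eps_{2^j}<\infty .
\end{equation}
Now let $N$ be large and $R>e^N$. The constants $c,C>0$ below, and the meaning of ``large'', do not depend on $R$; the constants do not depend on $N$ either. Put
$$
v:=\widehat G_1^Rf,\qquad t_*:=e^{-(d+1)N},\qquad u:=v+t_*,\qquad\Gamma:=\tfrac12\langle\widetilde A\nabla v,\nabla v\rangle .
$$
Then $0\le v\le v_\infty\le1$ and $|\nabla u|^2\le2\Gamma$. We always write $r=e^s$ and
$$
[\phi]_s:=r\int_{S_r}\phi\,d\sigma,\qquad\mbox{so that}\quad\int_{e^a<|x|<e^b}\phi\,dx=\int_a^b[\phi]_s\,ds .
$$

\begin{lem}\label{basic}
(i) For every Borel function $\eta\ge0$, $\ \int_E\eta(u)\Gamma\,dx\le\int_{t_*}^{1+t_*}\eta(t)\,dt$.

(ii) If $g\in C^2(\R)$ is non-negative on $[0,\infty)$, then for a.e. $s\in(s_0,N)$
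$$
\int_{|x|<e^s}\big((f-v)g'(u)-g''(u)\Gamma\big)dx\le\big[W_B\,g(u)+|g'(u)|(W_A\Gamma)^{1/2}\big]_s .
$$
\end{lem}
\begin{proof}
Let $g\in C^2(\R)$. Suppose that $\chi\in D_R$, or that $\chi\equiv1$ and $g'(t_*)=0$. With $A^*$ the transpose of $A$, we have
\begin{equation}\label{chain}
\cE(\chi g'(u),v)=\int_E\Big(\chi g''(u)\Gamma+\tfrac12g'(u)\langle A^*\nabla\chi,\nabla v\rangle-\langle B,\nabla\chi\rangle g(u)\Big)dx .
\end{equation}
For a function in $D_R$ in place of $v$, this follows from two applications of {\bf (H2)}. In general, choose uniformly bounded $v_k\in D_R$ converging to $v$ in $\cF_R$ and a.e. Then $\chi g'(v_k+t_*)$ is bounded in $\cF_R$ and converges weakly to $\chi g'(u)$, so both sides of (\ref{chain}) pass to the limit. By the definition of $v$, the left side equals $\int_E(f-v)\chi g'(u)\,dx$.

For (i) it suffices to consider continuous $\eta$. Take $\chi\equiv1$ and $g'(t)=\int_{t_*}^t\eta$, and use $\int f\,dx\le1$.

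For (ii) note that $\langle\widetilde A^{-1}A^*x,A^*x\rangle=|x|^4W_A$, so that $|\langle A^*x,\nabla v\rangle|\le2|x|^2(W_A\Gamma)^{1/2}$. Take for $\chi$ non-increasing functions of $\log|x|$ that approximate $\ind_{\{|x|<e^s\}}$, and apply Lebesgue's differentiation theorem.
\end{proof}

Put $m(s):=[u]_s$ and $I(s):=[\Gamma/u]_s$. The definition of $\eps$ and Lemma \ref{basic}(i) give
\begin{equation}\label{avg}
\int_{s_0}^Ns\,m(s)\,ds\le CN\eps,\qquad\int_{s_0}^NI(s)\,ds\le CN .
\end{equation}
Lemma \ref{basic}(ii) with $g(t)=t$ gives, for a.e. $s\in(s_0,N)$,
\begin{equation}\label{flux}
\Phi\le[W_Bu]_s+\big([W_Au]_s\,I(s)\big)^{1/2}.
\end{equation}

At the critical exponent we need to follow each level of $u$ separately. For $t>0$ define
$$
k(t):=\int_{|x|<e^N}v_\infty\wedge t\,dx,\qquad Z_s(t):=[w\,(u\wedge t)]_s,\qquad I_s(t):=[\ind_{\{u\le t\}}\Gamma/u]_s,
$$
$$
Y_s(t):=\eps+k(t)+Z_s(t)+Ms\,m(s)+\big(Ms\,m(s)I_s(t)\big)^{1/2}.
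$$
For a.e. $s$ the function $Y_s$ is finite, non-decreasing and right-continuous. Splitting the integral for $k$ at $|x|=e^{\ell/(2d)}$ and using $N\eps\ge1$, we obtain
\begin{equation}\label{kill}
k(e^{-\ell})\le Ce^{-\ell/2}+2dN\eps/\ell\le CN\eps/\ell,\qquad\ell\ge1 .
\end{equation}

\begin{lem}\label{logen}
Assume in addition that $W_A\le M\log|x|$ for $|x|>r_0$. Let $\varphi>0$ be continuous and non-increasing on $[\eps,\infty)$, and let $\ell\ge0$. Then
$$
\int_{s_0}^N\big[\ind_{\{u\ge e^{-\ell}\}}\,\varphi(Y_s(u))\,\Gamma/u\big]_s\,ds\le(\ell+1)\int_\eps^{1+\eps}\varphi(z)\,dz .
$$
\end{lem}
\begin{proof}
Let $\beta$ be a continuous probability density supported in $[1-\delta,1]$, with $\delta$ small. For $t>0$ put
$$
J(t,s):=t^{-1}\int_{|x|<e^s}\beta(u/t)\,\Gamma\,dx .
$$
Then $0\le J\le1$ by Lemma \ref{basic}(i). Define $g$ by $g(0)=0$, $g'(0)=1$ and $g''(z)=-\beta(z/t)/t$. On $[0,\infty)$ we have $0\le g(z)\le z\wedge t$ and $0\le g'\le\ind_{[0,t]}$. Lemma \ref{basic}(ii) and the Cauchy--Schwarz inequality give $\eps+J(t,s)\le Y_s(t)$ for a.e. $s$. Since $J$ is non-decreasing and absolutely continuous in $s$,
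$$
\int_{s_0}^N\varphi(Y_s(t))\,\partial_sJ(t,s)\,ds\le\int_\eps^{1+\eps}\varphi(z)\,dz .
$$
Integrate over $t\in[e^{-\ell},e]$ with respect to $dt/t$. After the substitution $t=u/z$, the left side is at least
$$
\int_{s_0}^N\Big[\ind_{\{u\ge e^{-\ell}\}}\frac\Gamma u\int\varphi(Y_s(u/z))\beta(z)\,dz\Big]_sds .
$$
Let $\delta\to0$, and use Fatou's lemma and the right-continuity of $Y_s$.
\end{proof}

\noindent
{\bf (b) A critical inequality}

\medskip\noindent
In this part $n\ge3$, $p=n/2$ and $q:=p-1$, so that $\gamma_d=\frac\omega2(2pq)^p$. The following inequality is modelled on the profiles $w=|y|^{-2}$, $\phi^2=|y|^{-n}$ on long annuli.

\begin{prop}\label{ineq}
Let $w\in L^p(\R^n)$ and $\phi\in H^1(\R^n)$ be non-negative and radially non-increasing, with $\phi$ bounded and compactly supported. Put $Z(b):=\int w\,(\phi\wedge b)^2dy$. Let $\Omega\in C^1[0,\infty)$ with $\Omega(0)>0$ and $\Omega'\ge1$. Then
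\begin{equation}\label{crit}
\gamma_d\left(\int_0^{Z(\infty)}\frac{dz}{\Omega(z)}\right)^{p+1}\le\|w\|_p^p\left(2\int\frac{|\nabla\phi|^2}{\Omega(Z(\phi))}\,dy\right)^p .
\end{equation}
\end{prop}
\begin{proof}
We may assume that $w$ and $\phi$ are not zero. Denote the quantities in the left and right parentheses by $\Lambda$ and $Q$. We use the variable $\tau=(n-2)\log|y|$ on the interval $(-\infty,\tau_1)$ where $U:=\phi^2$ is positive. Let $F(\tau)$ be the integral of $w$ over the ball of radius $|y|$, and let $\bar Z:=Z(\phi)$. Then $\bar Z'=FU'$, and $\bar Z$ decreases from $Z(\infty)$ to $0$. For a parameter $a>0$ put
$$
\psi:=\frac{a\,p\,Ue^\tau}{\Omega(\bar Z)},\qquad\kappa:=\frac{Fe^{-\tau}}a,\qquad\hat\kappa:=\kappa+\kappa',\qquad\alpha:=-\frac{U'}{p'U}\ge0 .
$$
We have $-\bar Z'/\Omega(\bar Z)=\kappa\psi\alpha/q$ and $\hat\kappa=\omega w|y|^2/(2qa)$. Hence
\begin{equation}\label{ints}
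\int\kappa\psi\alpha\,d\tau=q\Lambda,\qquad\int\alpha^2\psi\,d\tau=\frac{aqQ}{\omega p},\qquad\int\hat\kappa^pd\tau\le\Big(\frac\omega{2q}\Big)^q\frac{\|w\|_p^p}{a^p}.
\end{equation}
Since $\Omega'\ge1$, we also have
\begin{equation}\label{ode}
q\psi'\ge\psi\,(q-p\alpha+\kappa\psi\alpha).
\end{equation}
We shall prove that
\begin{equation}\label{lin}
(p+1)\int\kappa\psi\alpha\,d\tau\le p\int\alpha^2\psi\,d\tau+\int\hat\kappa^pd\tau .
\end{equation}
Inserting (\ref{ints}) and minimizing over $a$ then gives $(q\Lambda)^{p+1}\le(\frac{qQ}{\omega p})^p(\frac\omega{2q})^q\|w\|_p^p$, which is (\ref{crit}).

Define $j\in C^1[0,\infty)$ by $j(z):=q-z$, except when $p=\frac32$ and $z>1$, where we put $j(z):=\frac23z^{1/4}-\frac76z$. Let $P:=(j-zj')/q$ and $T:=-j'$. Both are positive. We claim that
\begin{equation}\label{elem}
qP+z\,(pT-qT^{p'})\ge\frac p4\big(P+(z/P)^{1/p}\big)^2,\qquad z>0 .
\end{equation}
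Where $j(z)=q-z$ we have $P=T=1$. With $z=\zeta^p$, the claim becomes $\zeta^p+q\ge\frac p4(1+\zeta)^2$. For $p\ge2$ this follows from $\zeta^p\ge1+\frac p2(\zeta^2-1)$. For $p=\frac32$ and $\zeta\le1$, the difference of the two sides is convex and vanishes at $1$ together with its derivative.

In the remaining case write $z=\zeta^4$ with $\zeta>1$. Then $P=\zeta$ and $T=1+\delta$, where $\delta=\frac16(1-\zeta^{-3})$. Multiplied by $8$, (\ref{elem}) becomes
$$
\zeta(\zeta-1)^2(5\zeta+4)\ge4\zeta^4(3\delta^2+\delta^3).
$$
As $\delta\le\frac12(1-\zeta^{-1})<1$, the right side is at most $4\zeta^2(\zeta-1)^2$. This proves (\ref{elem}).

Now let $z:=\kappa^p/\psi$ and $V:=\psi j(z)$. This is a locally absolutely continuous function of $\tau$, and by (\ref{ode})
$$
V'=qP\psi'-pT\kappa^q(\hat\kappa-\kappa)\ge P\psi\,(q-p\alpha+\kappa\psi\alpha)-pT\kappa^q\hat\kappa+pT\kappa^p .
$$
Young's inequality gives
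$$
pT\kappa^q\hat\kappa\le\hat\kappa^p+qT^{p'}\kappa^p,\qquad(p+1)\kappa\le\kappa P\psi+p\,(z/P)^{1/p}.
$$
Therefore
\begin{align*}
&p\alpha^2\psi+\hat\kappa^p+V'-(p+1)\kappa\psi\alpha\\
&\qquad\ge\psi\Big(p\alpha^2-p\alpha\big(P+(z/P)^{1/p}\big)+qP+z(pT-qT^{p'})\Big)\ge0,
\end{align*}
where the last step is (\ref{elem}). Finally, $-\frac76\kappa^p\le V\le q\psi$. We have $\psi\to0$ as $\tau\to\tau_1$, and $\kappa\to0$ as $\tau\to-\infty$ by H\"older's inequality. Integration gives (\ref{lin}).
\end{proof}

\begin{cor}\label{sphere}
Let $S_r$ be the full sphere in $\R^{n+1}$. Let $0\le w\in L^p(S_r)$, and let $0\le\phi\in H^1(S_r)$ be bounded with $\sigma(\phi>0)\le\mu\le c_nr^n$, where $c_n>0$ is small. Then (\ref{crit}) holds on $S_r$, with the factor $2$ replaced by $2(1+C_n\mu^{2/n}r^{-2})$.
\end{cor}
\begin{proof}
Let $w^*,\phi^*$ be the radially non-increasing functions on $\R^n$ equimeasurable with $w,\phi$, and let $Z^*$ be the corresponding function. The Hardy--Littlewood inequality gives $Z\le Z^*$. On sets of measure at most $\mu$, the isoperimetric profile of $S_r$ differs from the Euclidean one by a factor $1+O(\mu^{2/n}r^{-2})$. The P\'olya--Szeg\H o inequality (see \cite{Ba}) therefore gives
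$$
\int_{\R^n}|\nabla\Theta(\phi^*)|^2dy\le(1+C_n\mu^{2/n}r^{-2})\int_{S_r}|\nabla\Theta(\phi)|^2d\sigma,
$$
where $\Theta(b):=\int_0^b\Omega(Z^*(t))^{-1/2}dt$. Apply Proposition \ref{ineq} to $w^*$ and $\phi^*$.
\end{proof}

\section{Conservativeness criteria}\label{four}
We prove Theorem \ref{main}(i) and Proposition \ref{pone}(i) by contradiction, in the notation of Section \ref{three}(a). For the theorem it suffices to show that
\begin{equation}\label{goal}
\sum_{j\ge1}\frac{2^j}{\lambda(e^{2^j})}<\infty,
\end{equation}
since this is incompatible with (\ref{test}). For a.e. $r$, the restriction of $u$ to $S_r$ lies in $H^1(S_r)$, and its tangential gradient has length at most $|\nabla u|$.

\bigskip\noindent
{\bf (a) Non-critical exponents}

\medskip\noindent
By (\ref{avg}) there is a set $\cG\subset[N/2,N]$ of measure at least $N/4$ on which $s\,m(s)\le C\eps$ and $I(s)\le C$. On $\cG$, (\ref{flux}) bounds $[(W_A+W_B)u]_s$ from below by a positive constant. Since $\eps_N\to0$, (\ref{split}) gives for large $N$
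\begin{equation}\label{low}
[wu]_s\ge c,\qquad s\in\cG .
\end{equation}
As $u\le2$, it follows that $\int_{e^{N/2}<|x|<e^N}w\,dx\ge cN$ for all large $N$. This proves Proposition \ref{pone}(i).

\medskip\noindent
{\it The case $p>n/2$.} Let $\theta:=n/(2p)<1$ and $\phi:=(ru)^{1/2}$ on $S_r$. Then $\|\phi\|_2^2=m(s)$ and $\|\nabla\phi\|_2^2\le I(s)$. The Gagliardo--Nirenberg inequality holds on $S_r$ with a constant independent of $r\ge1$, by scaling. So for $s\in\cG$
$$
c\le\|w\|_p\|\phi\|_{2p'}^2\le C\lambda(r)^{1-\theta}\big(I(s)+m(s)\big)^\theta m(s)^{1-\theta}\le C\big(\lambda(e^N)\eps/N\big)^{1-\theta}.
$$
Thus $N/\lambda(e^N)\le C\eps_N$, and (\ref{goal}) follows from (\ref{sum}).

\medskip\noindent
{\it The case $1<p<n/2$.} Let $b:=p'(n-2)/n>1$, so that $rh_p(r)=(r\lambda(r))^{1/b}$. Sobolev's inequality on $S_r$, applied to $u^{b/2}$, gives
$$
\|u\|_{L^{p'}(S_r)}^b\le Cr^{-1}\big([u^{b-2}\Gamma]_s+m(s)\big).
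$$
By (\ref{low}) and H\"older's inequality, $c\le\lambda(e^N)\big([u^{b-2}\Gamma]_s+m(s)\big)$ on $\cG$. Now $\Gamma=0$ a.e. on $\{v=0\}$, and $u^{b-2}\le C(1+v^{b-2})$ on $\{v>0\}$. Integration over $\cG$ yields
$$
\frac N{\lambda(e^N)}\le C\eps_N+C\int_{\{e^{N/2}<|x|<e^N,\ v>0\}}(1+v^{b-2})\,\Gamma\,dx .
$$
The function $v$ depends on $R$ but not on $N$. Since $b>1$, Lemma \ref{basic}(i) bounds the last integral, taken over all of $\{v>0\}$, independently of $R$. Summing over the large $N=2^j<\log R$ and letting $R\to\infty$ gives (\ref{goal}).

\begin{rem}
For finite $p\ne n/2$, the bound on spheres in {\bf (W)} can be replaced by $\int_{r<|x|<2r}w^pdx\le r\,h_p(r)^p$ for large $r$. By Chebyshev's inequality one then has $\|w\|_{L^p(S_r)}\le Ch_p(r)$ on half of $\cG$, which is all that was used. The proofs for $p=\infty$ and of Proposition \ref{pone}(i) need only local strict ellipticity in place of $\widetilde A\ge\mathrm{id}$.
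\end{rem}

\noindent
{\bf (b) The critical exponent}

\medskip\noindent
Let $p=n/2$ with $n\ge3$, and put
$$
\Lambda:=\log(1/\eps)\le\log N,\qquad K:=\log^+\big(\lambda(e^N)/N\big).
$$
We show that, for large $N$,
\begin{equation}\label{LK}
\Lambda\le K+C .
\end{equation}
Since $\Lambda\to\infty$, this implies $N/\lambda(e^N)\le C\eps_N$ for large $N$, and hence (\ref{goal}). We may assume $K\le\Lambda$. By {\bf (W)} and the monotonicity of $\lambda$,
\begin{equation}\label{Ks}
K(s):=\gamma_d^{-1}\|w\|_{L^p(S_r)}^p\le K+\log(N/s)\qquad\mbox{for a.e. }s\in(s_0,N).
\end{equation}
The plan is to bound the integrand of Lemma \ref{logen}, with $\varphi(z)=1/z$, from below by Corollary \ref{sphere}. To obtain (\ref{LK}), the terms of $Y_s$ other than $Z_s$ must cost no more than an additive constant. Steps 1, 2 and 4 serve this purpose.

\medskip\noindent
{\it Step 1: good spheres.} Let
$$
\Sigma(s):=\sqrt\eps\,\big[Y_s(u)^{-3/2}\,\Gamma/u\big]_s,\qquad a(s):=1+\Sigma(s)+I(s)+Ms\,m(s)/\eps .
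$$
Lemma \ref{logen} with $\varphi(z)=\sqrt\eps z^{-3/2}$ and $\ell=(d+1)N$, together with (\ref{avg}), gives
\begin{equation}\label{aint}
\int_{s_0}^Na(s)\,ds\le CN .
\end{equation}
As $Y_s$ is non-decreasing, $I_s(t)\le\Sigma(s)Y_s(t)^{3/2}\eps^{-1/2}$. Hence
\begin{equation}\label{Y}
Y_s(t)\le k(t)+Z_s(t)+a(s)\eps+a(s)\eps^{1/4}Y_s(t)^{3/4}.
\end{equation}
Let $\cG_0:=\{s\in[N/\Lambda,N]:a(s)\le\Lambda\}$, with the exceptional null sets removed. Its measure satisfies $|\cG_0|\ge N-CN/\Lambda$. For $s\in\cG_0$ we have $K(s)\le2\Lambda$ and $m(s)\le1$, and by (\ref{flux})
$$
Z_s(\infty)=[wu]_s\ge\Phi-\Lambda\eps-\Lambda\sqrt\eps\ge\tfrac34\Phi .
$$
For $\eps\le\eta\le\Phi/2$ let $t_s(\eta)$ be the smallest $t$ with $Z_s(t)=\eta$. H\"older's inequality gives $Z_s(t)\le\|w\|_p(rt)^{1/p}m(s)^{1/p'}$. Since $\eps\ge1/N$, it follows that $r\,t_s(\eta)\ge N^{-p-1}$. Consequently
\begin{equation}\label{deep}
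t_s(\eta)\ge e^{-N-(p+1)\log N},\qquad\sigma\big(S_r\cap\{u>t_s(\eta)\}\big)\le N^{p+1}.
\end{equation}

For $t_-:=t_s(\eta)$ and $t_-<t_+\le\infty$, define on $S_r$
$$
\phi:=\sqrt r\,\big(\sqrt{u\wedge t_+}-\sqrt{t_-}\big)^+,\qquad\widetilde Z(b):=\int_{S_r}w\,(\phi\wedge b)^2d\sigma .
$$
By (\ref{deep}) and $r\ge e^{N/\log N}$, Corollary \ref{sphere} applies to $\phi$ with the factor $2(1+1/N)$. Moreover,
\begin{equation}\label{grad}
2|\nabla\phi|^2\le r\,\ind_{\{t_-<u<t_+\}}\Gamma/u .
\end{equation}
For finite $t\in[t_-,t_+]$ we have $\sqrt{r(u\wedge t)}=\phi\wedge(\sqrt{rt}-\sqrt{rt_-})+\sqrt{r(u\wedge t_-)}$. So Minkowski's inequality gives
\begin{equation}\label{mink}
Z_s(t)^{1/2}\le\widetilde Z\big(\sqrt{rt}-\sqrt{rt_-}\big)^{1/2}+\eta^{1/2}.
\end{equation}

\medskip\noindent
{\it Step 2: the level $t_s^*:=t_s(\Phi/2)$ is small.} Take $\eta=\Phi/2$ and $t_+=\infty$. Then $\widetilde Z(\infty)\ge c$ by (\ref{mink}). Corollary \ref{sphere} with $\Omega(z)=1+z$, and (\ref{grad}), give
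$$
[\ind_{\{u>t_s^*\}}\Gamma/u]_s\ge cK(s)^{-1/p}\ge c/\Lambda .
$$
By Lemma \ref{basic}(i), the set of $s\in\cG_0$ with $t_s^*\ge e^{-\ell}$ therefore has measure at most $C\Lambda(\ell+1)$. Let
$$
\cG:=\{s\in\cG_0:t_s^*<e^{-N/\Lambda^2}\}.
$$
Using (\ref{kill}) for the second assertion, we obtain
\begin{equation}\label{good}
|\cG|\ge N-CN/\Lambda,\qquad k(t_s^*)\le C\Lambda^2\eps\quad(s\in\cG).
\end{equation}

\medskip\noindent
{\it Step 3: the estimate on one sphere.} Let $s\in\cG$. Call $\eta$ {\it admissible} if $a(s)^4\eps\le\eta\le\sqrt\eps$ and
$$
k(t)\le\eta^{1/4}(Z_s(t)+\eta)^{3/4}\qquad\mbox{for all }t\le t_s^* .
$$
We claim that for admissible $\eta$ the quantity $Q(s,\eta):=[\ind_{\{u>t_s(\eta)\}}\Gamma/(uY_s(u))]_s$ satisfies
\begin{equation}\label{one}
\big((1+1/N)\,Q(s,\eta)\big)^pK(s)\ge\big(\log(1/\eta)-C\big)^{p+1}.
\end{equation}
For $t\le t_s^*$, (\ref{Y}) and Young's inequality give $Y_s\le9(Z_s+\eta)$. Inserting this into (\ref{Y}), we get $Y_s\le Z_s+C\eta^{1/4}(Z_s+\eta)^{3/4}$. Take $t_+=t_s^*$. By (\ref{mink}), on $\{t_-<u<t_+\}$ we have
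$$
Y_s(u)\le\Omega(\widetilde Z(\phi)),\qquad\mbox{where }\ \Omega(z):=z+C\eta^{1/4}(z+\eta)^{3/4}.
$$
Also $\widetilde Z(\infty)\ge\Phi/8$, and $\int_0^{\Phi/8}dz/\Omega(z)\ge\log(1/\eta)-C$. Now (\ref{one}) follows from Corollary \ref{sphere} and (\ref{grad}).

\medskip\noindent
{\it Step 4: the level $t_s(\sqrt\eps)$.} For $s\in\cG$ write $t_s(\sqrt\eps)=e^{-\ell(s)}$, so that $\ell(s)\ge N/\Lambda^2\ge1$. By (\ref{good}), $\eta=\sqrt\eps$ is admissible, and (\ref{one}) gives $Q(s,\sqrt\eps)\ge c\Lambda$. Lemma \ref{logen} with $\varphi(z)=1/z$ then shows that
$$
c\Lambda\,|\{s\in\cG:\ell(s)\le\ell\}|\le(\ell+1)(\Lambda+1).
$$
So this set has measure at most $C\ell$ for every $\ell>0$, and therefore
\begin{equation}\label{ell}
\int_\cG\log^+\frac N{\ell(s)}\,ds\le CN .
\end{equation}

\medskip\noindent
{\it Step 5: conclusion.} For $s\in\cG$ let
$$
\eta(s):=\max\big\{a(s)^4\eps,\ k(e^{-\ell(s)})\big\}\le C\Lambda^4\eps .
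$$
This value is admissible. Indeed, $k(t)\le\eta(s)$ for $t\le e^{-\ell(s)}$. For $e^{-\ell(s)}<t\le t_s^*$ we have $Z_s(t)\ge\sqrt\eps$ and $k(t)\le C\Lambda^2\eps\le\eps^{5/8}$. By (\ref{kill}), (\ref{aint}) and (\ref{ell}),
$$
\int_\cG\log(\eta(s)/\eps)\,ds\le CN .
$$
The inequality of arithmetic and geometric means turns (\ref{one}) into
$$
(p+1)\big(\Lambda-\log(\eta(s)/\eps)-C\big)\le p\,(1+1/N)\,Q(s,\eta(s))+K(s).
$$
We integrate over $\cG$. By (\ref{deep}), Lemma \ref{logen} and $\Lambda\le\log N$,
$$
\int_\cG Q(s,\eta(s))\,ds\le\big(N+(p+1)\log N+1\big)(\Lambda+1)\le N\Lambda+CN .
$$
By (\ref{Ks}), $\int_\cG K(s)\,ds\le NK+N$, and by (\ref{good}), $\Lambda|\cG|\ge N\Lambda-CN$. Hence
$$
(p+1)N\Lambda\le pN\Lambda+NK+CN .
$$
This is (\ref{LK}), and the proof of Theorem \ref{main}(i) is complete. \hfill$\Box$

\section{Examples of explosion}\label{five}
We prove Theorem \ref{main}(ii) and Proposition \ref{pone}(ii). Here $E=\R^d$ and $L=\frac12\Delta+\langle B,\nabla\rangle$, so $W_A=|x|^{-2}$. Write $x=(z,y)\in\R\times\R^n$ and $\rho=|y|$. For any smooth $\Psi(z,y)$ that is radial in $y$, the vector field with components
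\begin{equation}\label{field}
B_z:=n\Psi+\rho\,\partial_\rho\Psi,\qquad B_y:=-y\,\partial_z\Psi
\end{equation}
is divergence free. We use two smooth monotone cut-offs. The first, $\chi_1(z)$, is $0$ for $z\le z_1$ and $1$ for $z\ge z_1+1$, where $z_1$ is large. The second, $\chi_2(\rho)$, is $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

Suppose that (\ref{test}) fails. For a large constant $K_0$ we regularize $1/\lambda$ by
$$
\tau(s):=8K_0\int_0^\infty\frac{t\,dt}{(s+t)^2\lambda(e^t)} .
$$
This function is smooth, decreasing and integrable on $(0,\infty)$, so $s\tau(s)\to0$. For $s\ge1$,
\begin{equation}\label{tau}
\tau(s)\ge\frac{K_0}{\lambda(e^s)},\qquad\tau(s)\ge\frac c{s^2},\qquad|\tau'|\le\frac{2\tau}s,\qquad|\tau''|\le\frac{6\tau}{s^2}.
\end{equation}

\noindent
{\bf (a) Jets of growing flux: $p\ge n/2$}

\medskip\noindent
Put $s=\log z$. We take $\Psi=\chi_1\chi_2\,z\,V(s,y)$, where $V$ will satisfy, for large $s$ and $\rho\le2$,
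$$
V>0,\qquad|\partial_sV|\le CV/s,\qquad U:=nV+\rho\,\partial_\rho V>0,\qquad|\partial_sU|\le s^C .
$$
Then $\partial_z\Psi\ge0$ and $B_z\le zU$, so $W_B\le U(\log z,y)$ on the support of $B$. On $S_r\cap\{\rho\le2,\ z>0\}$ we have $\log r-\log z=O(r^{-2})$ and $d\sigma=(1+O(r^{-2}))dy$. Thus, for large $|x|$,
\begin{equation}\label{WB}
W_B(x)\le1+U(\log|x|,y)\,\ind_{\{\rho\le2,\ z>0\}} .
\end{equation}
In $\mathcal U:=\{z>z_0,\ \rho<1\}$, with $z_0>z_1+1$, the generator acts on functions radial in $y$ by
$$
L=\tfrac12\Delta+U\partial_s-(V+\partial_sV)\,\rho\,\partial_\rho .
$$
We shall find a function of the form
$$
\varphi=\varphi_0+K_1\int_s^\infty\tau(t)\,dt+\frac{z_0}z
$$
such that $\varphi_0\ge0$, $\varphi_0\ge1$ for $\rho=1$, $\varphi_0\to0$ along the axis, and $L\varphi\le-1$ in $\mathcal U$ for large $z_0$. This implies explosion. Indeed, $\varphi\ge1$ on $\partial\mathcal U$ and $\varphi<1$ on an open subset of $\mathcal U$. Let $T$ be the hitting time of $\partial\mathcal U$ and $\zeta$ the lifetime. It\^o's formula gives $E_x[T\wedge\zeta]\le\varphi(x)$ and $P_x(T<\zeta)\le\varphi(x)$. So $P_x(\zeta<\infty)>0$ whenever $\varphi(x)<1$.

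Below, $o(1)$ is uniform in $\mathcal U$ as $z_0\to\infty$. Note that
\begin{equation}\label{Lphi}
L\varphi\le L\varphi_0-K_1\tau U+o(1).
\end{equation}

\medskip\noindent
{\it The case $p>n/2$.} Choose $\alpha$ with $n/(2p)<\alpha<1$, and put
$$
U:=\tau^{\alpha-1}(\rho^2+\tau)^{-\alpha},\qquad V(s,y):=\int_0^1U(s,ty)\,t^{n-1}dt\ \ge\ U/n .
$$
Then $nV+\rho\,\partial_\rho V=U$, and $\|U(s,\cdot)\|_{L^p(\R^n)}=C\tau^{n/(2p)-1}$. By (\ref{tau}) and (\ref{WB}), condition {\bf (W)} holds if $K_0$ is large. With $\varphi_0=\rho^2$ and $\theta=\rho^2/\tau$, (\ref{Lphi}) gives
$$
L\varphi\le n-(\theta/n+K_1)(1+\theta)^{-\alpha}+o(1).
$$
Since $\alpha<1$, this is at most $-1$ for all $\theta\ge0$ when $K_1$ and $z_0$ are large.

\medskip\noindent
{\it The case $p=n/2>1$.} Let $\Lambda_0:=\log(1/(s\tau))$. Then $\Lambda_0\to\infty$ and $\Lambda_0=O(\log s)$. Put
$$
\tau_1:=\frac\tau{\Lambda_0^2},\qquad\xi:=\rho^2+\tau_1,\qquad\ell:=\log\Big(e^8+\frac1{s\xi}\Big),\qquad\kappa:=\frac n2-\frac2\ell,
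$$
$$
V:=\frac\kappa\xi+4e^8s,\qquad\nu:=\frac{\rho^2}\xi,\qquad\vartheta:=-\xi\,\partial_\xi\ell=\frac1{1+e^8s\xi}.
$$
For large $s$ we have $8\le\ell\le2\Lambda_0$, $|\tau_1'|\le C\tau_1/s$ and $|\tau_1''|\le C\tau_1/s^2$. Also
$$
U=\xi^{-1}\big((n-2)\kappa+2\kappa(1-\nu)-4\nu\vartheta\ell^{-2}\big)+4ne^8s\ \ge\ \xi^{-1}.
$$
The general requirements on $V$ follow. Moreover $U\le Cs+w_0$, where
$$
w_0:=\xi^{-1}\big((n-2)\kappa+n\tau_1/\xi\big)\ind_{\{s\rho^2\le1\}} .
$$
Let $\Lambda_1:=\log(1/(s\tau_1))=\Lambda_0+2\log\Lambda_0$. Since $\rho^{n-1}d\rho\le\frac12\xi^{p-1}d\xi$ and $p=n/2$,
\begin{align*}
\int_{\R^n}w_0^p\,dy&\le\gamma_d\int_{\tau_1}^{2/s}\Big(1-\frac2\ell+\frac C{\ell^2}+\frac{C\tau_1}\xi\Big)\frac{d\xi}\xi\\
&\le\gamma_d\,(\Lambda_1-2\log\Lambda_1+C)\le\gamma_d\,(\Lambda_0+C),
\end{align*}
with $C$ independent of $K_0$. By (\ref{tau}), $\Lambda_0\le\log(\lambda(e^s)/s)-\log K_0$. In view of (\ref{WB}), condition {\bf (W)} holds for large $K_0$, with $w=w_0(\log|x|,y)\ind_{\{z>0\}}$.

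Take $\varphi_0:=\xi\ell^2$. Then
$$
\partial_\xi\varphi_0=\ell^2-2\vartheta\ell\in[\ell^2/2,\ell^2],\qquad\xi\,\partial_\xi^2\varphi_0=-2\vartheta^2(\ell-1).
$$
Using $\nu(1-\vartheta)\le e^8s\rho^2$, we find
\begin{align*}
\tfrac12\Delta_y\varphi_0-V\rho\,\partial_\rho\varphi_0
&=\big(n(1-\nu)-8e^8s\rho^2\big)\partial_\xi\varphi_0\\
&\qquad+\nu\big(4\ell(1-\vartheta^2)+4(1-\vartheta)^2-4\big)\\
&\le n\ell^2(1-\nu)-4\nu-2e^8s\rho^2\ell^2 .
\end{align*}
The other terms of $L\varphi_0$ are $U\partial_s\varphi_0$, $-\partial_sV\rho\,\partial_\rho\varphi_0$ and $\frac12\partial_z^2\varphi_0$. Since $|\partial_s\varphi_0|\le C\xi\ell^2/s$ and $U,V\le C(\xi^{-1}+s)$, they are bounded by $C\ell^2/s+C\xi\ell^2$. This equals $C\rho^2\ell^2+o(1)$, and $C\rho^2\ell^2$ is absorbed by the last term above. Finally, $\tau U\ge\tau/\xi=\Lambda_0^2(1-\nu)$. With $K_1=4n+4$, (\ref{Lphi}) gives $L\varphi\le-4+o(1)$. On the axis, $\varphi_0\le4\tau\to0$, as required.

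\bigskip\noindent
{\bf (b) Jets of constant flux: $1<p<n/2$, or $p=1$ and $n\ge2$}

\medskip\noindent
We prescribe the radius $\delta(z)$ of the jet. For $1<p<n/2$ put
$$
\delta(z):=\big(\tau(\log z)/z\big)^{1/(n-2)},\qquad\phi:=\min\{1,(2-\rho/\delta(z))^+\}.
$$
For $p=1$ put
$$
\delta(z):=e^{-z^2},\qquad\phi:=\min\{1,z^{-2}\log^+(1/\rho)\}.
$$
In both cases $\delta$ is decreasing, $\phi=1$ on the tube $\mathcal T:=\{\rho<\delta(z),\ z>z_1\}$, and $\phi=0$ for $\rho\ge1$. The integral of $\phi^2+|\nabla\phi|^2$ over the cross-section at $z$ is $O(\tau(\log z)/z)$ in the first case and $O(z^{-2})$ in the second. Hence $\phi\in H^1(\{z>z_1\})$.

Let $\beta$ be a smooth radial probability density supported in the unit ball of $\R^n$, and let $c_0>0$. In (\ref{field}) take
$$
\Psi:=c_0\,\chi_1\chi_2\,\delta(z)^{-n}\int_0^1\beta\big(ty/\delta(z)\big)\,t^{n-1}dt .
$$
For $z>z_1+1$ the field is as follows. In $\mathcal T$ we have $B_z=c_0\delta^{-n}\beta(y/\delta)$ and $B_y=(\delta'/\delta)B_z\,y$. For $\delta\le\rho\le1$ we have $B=0$. For $\rho\ge1$ we have $B_z\le0$ and $B_y=0$. So $W_B\le Cc_0\,z^{-1}\delta(z)^{-n}\ind_{\mathcal T}$ for large $|x|$. On $S_r\cap\mathcal T$ the numbers $\delta(z)$ and $\delta(r)$ are comparable, and therefore
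$$
\|W_B\|_{L^p(S_r)}\le Cc_0\,r^{-1}\delta(r)^{-n/p'} .
$$
For small $c_0$ this is at most $h_p(r)$ if $1<p<n/2$, by (\ref{tau}). If $p=1$, it is at most $c/r$.

Suppose that the diffusion were conservative. Then $g_R:=G_1^R1$ increases to $1$. Let $z_0>z_1+1$ and $\psi:=\phi\cdot\min\{1,(z-z_0)^+\}$. Test the equation $g_R-Lg_R=1$ with $g_R\psi^2$. Since $\mathrm{div}\,B=0$ and $\langle\nabla g_R,\nabla(g_R\psi^2)\rangle\ge-g_R^2|\nabla\psi|^2$, we obtain
$$
\int g_R^2\,\langle B,\nabla\psi^2\rangle\,dx\le\int\big(2\psi^2+|\nabla\psi|^2\big)dx\le C\|\phi\|_{H^1(\{z>z_0\})}^2 .
$$
The function $\langle B,\nabla\psi^2\rangle$ is non-negative and has integral $c_0$. Letting $R\to\infty$ and then $z_0\to\infty$ gives $c_0\le0$, a contradiction. This completes the proofs of Theorem \ref{main}(ii) and Proposition \ref{pone}(ii). \hfill$\Box$

\begin{rem}
For $p\ne n/2$ the examples satisfy (\ref{split}) with a constant in place of $M\log|x|$. The tests therefore remain exact for that smaller class. The critical example does use the regular part $M\log|x|$ allowed in \cite{TT}. We do not determine the critical threshold when the regular part is bounded, or when $W_A$ also has a singular part.
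\end{rem}

\end{document}
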